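\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\QLi}{\operatorname{QLi}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{On Goncharov's depth conjecture in weight ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the multiple polylogarithm $\Li_{5;1,1,1,1,1}$ satisfies the five-term relation of the dilogarithm in each argument, modulo terms of depth at most four. This settles Goncharov's depth conjecture in weight ten and depth five over every field of characteristic zero. The proof uses shuffle relations in the increments of a correlator and a linear system of quintics attached to a hexagon.
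\end{abstract}
\maketitle

\section{Introduction}

Multiple polylogarithms are the functions
\[
\Li_{n_1,\ldots,n_k}(z_1,\ldots,z_k)=\sum_{0<m_1<\cdots<m_k}\frac{z_1^{m_1}\cdots z_k^{m_k}}{m_1^{n_1}\cdots m_k^{n_k}},
\]
where $n_1+\cdots+n_k$ is called the weight and $k$ the depth. For a field $F$ of characteristic zero, their formal versions modulo products make up a graded Lie coalgebra $\cL(F)$, with a depth filtration $\cD_\bullet$. Goncharov \cite[Conjecture 7.6]{Go1} conjectured in 2001 that an element has depth at most $k$ if and only if its $k$-th iterated truncated cobracket $\overline{\Delta}^{[k]}$ vanishes.

Rudenko \cite{Ru} proved that $\cL_n=\cD_{\lfloor n/2\rfloor}\cL_n$, so the first case with an obstruction is weight $2k$ and depth $k$. Matveiakin and Rudenko \cite[Section 4.1]{MR} showed that this case is equivalent to the statement that
\begin{equation}\label{eq:conj}
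\sum_{i=0}^{4}(-1)^i\Li_{k;1,\ldots,1}\bigl(b_1,\ldots,b_{k-1},[x_0,\ldots,\widehat{x_i},\ldots,x_4]\bigr)\in\cD_{k-1}\cL_{2k}(F)
\end{equation}
for $b_j\in F^\times$ and distinct $x_i\in\mathbb{P}^1(F)$. Here $\Li_{k;1,\ldots,1}$ is a variant of $\Li_{k+1,1,\ldots,1}$, recalled in Section \ref{sec:review}, and
\[
[x_0,x_1,x_2,x_3]=\frac{(x_0-x_1)(x_2-x_3)}{(x_1-x_2)(x_3-x_0)}.
\]
Gangl \cite{Ga} proved \eqref{eq:conj} for $k=2$, and Goncharov and Rudenko \cite{GR} gave another proof. For $k=3$, Matveiakin and Rudenko \cite{MR} reduced \eqref{eq:conj} to two-term relations. Charlton \cite{Ch} then established these by combining many degenerations of a functional equation in nine points. We prove the case $k=5$.

\begin{thm}\label{thm:main}
The relation \eqref{eq:conj} holds for $k=5$. Equivalently,
\[
\overline{\Delta}^{[4]}\colon\ \cL_{10}(F)/\cD_4\cL_{10}(F)\longrightarrow\operatorname{CoLie}_5(\cL_2(F))
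\]
is an isomorphism. In particular, an element of weight ten has depth at most four if and only if it is annihilated by $\overline{\Delta}^{[4]}$.
\end{thm}

The main step is the following degenerate case, called the higher Nielsen formula in \cite{Ch}.

\begin{thm}\label{thm:nielsen}
For $b_1,\ldots,b_4\in F^\times$, we have $\Li_{5;1,1,1,1,1}(1,b_1,b_2,b_3,b_4)\in\cD_4\cL_{10}(F)$.
\end{thm}

To prove it, we collect the correlators of weight ten supported on a hexagon into one quintic polynomial, and play its vanishing properties against its shuffle relations. This argument is specific to the hexagon, and we do not settle \eqref{eq:conj} for $k\geq6$.

Section \ref{sec:review} collects what we need about correlators and quadrangular polylogarithms. We prove Theorem \ref{thm:nielsen} in Section \ref{sec:nielsen} and deduce Theorem \ref{thm:main} in Section \ref{sec:main}.

\section{A review of correlators and quadrangular polylogarithms}\label{sec:review}

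For the construction of $\cL(F)$ we refer to \cite[Section 2]{MR}, \cite[Section 2]{Ch} and \cite{CMRR}. The space $\cL_n(F)$ is spanned by the correlators $\Cor(x_0,\ldots,x_n)$ with $x_i\in F$. They are invariant under cyclic permutations and translations, and $\Cor(0,\ldots,0)=0$. For $n\geq2$ they are also invariant under scaling, and $\Cor(1,0,\ldots,0)=0$. The cobracket is
\begin{equation}\label{eq:cob}
\Delta\Cor(x_0,\ldots,x_n)=\sum_{\mathrm{cyc}}\sum_{i=1}^{n-1}\Cor(x_0,\ldots,x_i)\wedge\Cor(x_0,x_{i+1},\ldots,x_n).
\end{equation}

For $n\geq2$, each point of $\mathbb{P}^1(F)$ gives a specialization map $\cL_n(F(t))\to\cL_n(F)$, which preserves the depth filtration. To specialize a correlator, one translates an entry to $0$, rescales so that the least valuation of the entries is zero, and takes residues. By the definition of $\cL$, an element with zero cobracket has the same specialization at all points. We refer to this as \emph{rigidity}. We freely adjoin independent variables to $F$ and specialize them afterwards, one at a time.

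We write $\{x\}^m$ for $m$ copies of $x$. In weight $2k$, the symbol $\equiv$ denotes congruence modulo $\cD_{k-1}$. For $b_i\in F^\times$, put
\[
\xi(b_1,\ldots,b_k)=\Cor(\{0\}^k,1,b_1,b_1b_2,\ldots,b_1\cdots b_k)\equiv(-1)^k\Li_{k;1,\ldots,1}(b_1,\ldots,b_k).
\]
We extend $\xi$ multilinearly to formal sums of symbols $[b]$. The quasi-shuffle and inversion relations (see \cite{Ru} and \cite[Section 2]{Ch}) give
\begin{align}
\xi(w\sh w')&\equiv0\qquad\text{for nonempty words }w,w',\label{eq:sh}\\
\xi(b_1^{-1},\ldots,b_k^{-1})&\equiv(-1)^k\xi(b_1,\ldots,b_k).\label{eq:inv}
\end{align}
If some $b_i$ specializes to $0$ or $\infty$, then $\xi(b_1,\ldots,b_k)$ specializes into $\cD_{k-1}$ \cite[Section 2.2]{MR}.

The quadrangular polylogarithm of weight $m\geq n$ is
\[
\QLi_m(x_0,\ldots,x_{2n+1})=(-1)^{n+1}\sum(-1)^{\#\{j\,:\,i_j\text{ even}\}}\Cor(x_{i_0},\ldots,x_{i_m}).
\]
The sum runs over the sequences $0\leq i_0\leq\cdots\leq i_m\leq2n+1$ that contain each even number at most once and meet each pair $\{2i,2i+1\}$.

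Consider a dissection of the polygon with vertices $0,\ldots,2k+1$ into $k$ quadrilaterals. Call an ordering $Q_1,\ldots,Q_k$ of them \emph{admissible} if $Q_1$ contains the side $(0,2k+1)$ and each later $Q_j$ shares a side with an earlier one. If $Q$ has vertices $i_0<i_1<i_2<i_3$, put $\varepsilon(Q)=(-1)^{i_0}$ and $b(Q)=[x_{i_0},x_{i_1},x_{i_2},x_{i_3}]^{\varepsilon(Q)}$. Summing over all dissections and all admissible orderings, define
\begin{equation}\label{eq:q}
q(x_0,\ldots,x_{2k+1})=\sum\varepsilon(Q_1)\cdots\varepsilon(Q_k)\,\xi\bigl(b(Q_1),\ldots,b(Q_k)\bigr).
\end{equation}

\begin{prop}[\cite{Ru}, \cite{MR}]\label{prop:Q}
For independent variables $x_i$, the following hold.
\begin{enumerate}
\item $\QLi_m(x_0,\ldots,x_{2n+1})$ has depth at most $n$.
\item $\sum_{i=0}^{2k+2}(-1)^iq(x_0,\ldots,\widehat{x_i},\ldots,x_{2k+2})\equiv0$.
\end{enumerate}
\end{prop}

Indeed, the quadrangulation formula \cite[Theorem 1.2]{Ru} gives (1) and the congruence $\QLi_{2k}(x_0,\ldots,x_{2k+1})\equiv\pm q(x_0,\ldots,x_{2k+1})$. Then (2) is the functional equation of \cite[Section 1.3]{MR} modulo lower depth. See also \cite[Section 3]{Ch}.

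We shall also write correlators in terms of their increments:
\[
C(u_1,\ldots,u_n)=\Cor(0,u_1,u_1+u_2,\ldots,u_1+\cdots+u_n).
\]
Shuffle relations in the increments, up to constants, appear in the work of Malkin \cite{Ma}, and the cobracket computation below is that of the dihedral Lie coalgebra \cite{Go2}. We include a proof because we need the constants and must allow zero increments.

\begin{prop}\label{prop:add}
Let $n$ be even. Then $\Cor(\{0\}^i,\{1\}^{n+1-i})=0$ for all $i$, and $C(w\sh w')=0$ for all nonempty words $w,w'$ in elements of $F$ of total length $n$.
\end{prop}

\begin{proof}
Put $c_n=\frac1n\sum_{i=0}^{n-1}C(\{0\}^i,1,\{0\}^{n-1-i})$ and $C'(u_1,\ldots,u_n)=C(u_1,\ldots,u_n)-c_n$. We show by induction on $n$, of either parity, that $C'(w\sh w')=0$ unless all the letters are zero.

Write $|I|$ for the sum of the letters of a word $I$. Then
\begin{align*}
\Delta C'(v)={}&\sum_{v=JI}C'(I)\wedge C'(J)+\sum_{v=AIeB}C'(I)\wedge C'(A,e+|I|,B)\\
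&-\sum_{v=AeIB}C'(I)\wedge C'(A,e+|I|,B),
\end{align*}
where $e$ is a letter and $I,J$ are nonempty. With $C$ in place of $C'$, this is \eqref{eq:cob}. The constants cancel, since every arc of the polygon occurs in \eqref{eq:cob} once as a left factor and once as a right factor. Also $\Delta c_n=0$, since $nc_n$ is a shuffle sum and the computation that follows applies to it.

Suppose first that all letters are nonzero, or that $w=(1)$ and $w'=(\{0\}^{n-1})$. Sum the right-hand side over the shuffles $v$ of $w$ and $w'$. By induction, the terms in which $I$ or $J$ contains letters of both words add up to zero. What remains of the first sum is $C'(w)\wedge C'(w')+C'(w')\wedge C'(w)=0$. In the other two sums, if $I$ and $e$ come from the same word, then the right factors add up to zero by induction. If they come from different words, then the terms for $Ie$ and $eI$ cancel. Hence $\Delta C'(w\sh w')=0$.

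Now apply rigidity to the letters $tu_i+1-t$. It shows that $C'(w\sh w')$ depends only on the lengths of $w$ and $w'$, as long as $(u_1,\ldots,u_n)\neq0$. By the choice of $c_n$, it vanishes when $w$ has length one. Put $\beta_i=C'(\{0\}^i,1,\{0\}^{n-1-i})$. Taking $w=(0)$ gives $(i+1)\beta_{i+1}+(n-1-i)\beta_i=0$, so that
\[
\beta_i=(-1)^i\binom{n-1}{i}\beta_0.
\]
These are the coefficients of a multiple of the Lie polynomial $\operatorname{ad}(Z)^{n-1}U$. Therefore all the shuffle sums vanish at $(1,0,\ldots,0)$, and the induction is complete.

Finally, $\beta_0=\beta_{n-1}=-c_n$. For even $n$ this forces $c_n=0$, and then all the $\beta_i$ vanish.
\end{proof}

\section{A proof of the Nielsen formula in weight ten}\label{sec:nielsen}

In this section all correlators have weight ten. For points $y_1,\ldots,y_N$, define the polynomial
\[
G(y_1,\ldots,y_N\mid s_1,\ldots,s_N)=\sum\Cor(\{y_1\}^{1+m_1},\ldots,\{y_N\}^{1+m_N})\,s_1^{m_1}\cdots s_N^{m_N},
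\]
where $m_i\geq0$ and $\sum m_i=11-N$. We say that $s\in\{0,1\}^N$ has \emph{rank} $r$ if $s_i\neq s_{i+1}$ for exactly $2r$ values of $i$ modulo $N$.

\begin{lem}\label{lem:depth}
If $N\leq11$ and $s\in\{0,1\}^N$ has rank $r$, then $G(y\mid s)$ has depth at most $N-r-1$. The points $y_i$ need not be distinct.
\end{lem}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. Insert $\infty$ between $y_i$ and $y_{i+1}$ whenever $s_i=s_{i+1}$. This gives a polygon with $2(N-r)$ vertices. Number them cyclically so that $y_i$ has an even index exactly when $s_i=0$, and specialize $\QLi_{10}$ to this polygon.

In each correlator, the copies of a variable are consecutive. If the variable goes to $\infty$, the correlator becomes $\Cor(\{0\}^i,\{1\}^{11-i})$, which is zero by Proposition \ref{prop:add}. For the same reason, specialization to a finite value is plain substitution, even when all the entries become equal.

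Hence the result is $\pm G(y\mid s)$ plus a signed sum of terms $G(y'\mid s')$ for proper subsequences. Omitting a point lowers $N$ by one and $r$ by at most one. The lemma now follows from Proposition \ref{prop:Q}(1) and the induction hypothesis.
\end{proof}

Label the vertices of a hexagon by $0,\ldots,5$, and let the side $i\in\{1,\ldots,6\}$ join the vertices $i-1$ and $i$. All indices are read modulo $6$. For independent variables $x_0,\ldots,x_5$, put
\[
u_i=x_i-x_{i-1},\qquad a_i=t_i-t_{i-1},\qquad P_u=G(x_0,\ldots,x_5\mid t_0,\ldots,t_5)\bmod\cD_4.
\]
Thus $P_u$ is a quintic form in $t$ with coefficients in $\cL_{10}/\cD_4\cL_{10}$.

Repeating a point amounts to inserting a zero increment. Form the sum $\sum C(w)w$ over the words that contain each of $u_1,\ldots,u_5$ once and a letter $Z$, of value zero, five times. By Proposition \ref{prop:add} it is a Lie polynomial, and so it is a Lie polynomial in the elements $\operatorname{ad}(Z)^ju_i$. On the generating polynomial, applying $\operatorname{ad}(Z)$ to $u_i$ is multiplication by $-a_i$. It follows that $P_u$ is a polynomial in the $a_i$, and that it satisfies the shuffle relations in the five pairs $(u_1,a_1),\ldots,(u_5,a_5)$.

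Write $P(i_1\cdots i_6)$ for the polynomial obtained by placing the pairs $(u_i,a_i)$ in the cyclic order $i_1,\ldots,i_6$. Two consequences of the shuffle relations are
\begin{gather}
P(612345)+P(162345)+P(126345)+P(123645)+P(123465)=0,\label{eq:insert}\\
P(543216)=P(123456).\label{eq:rev}
\end{gather}

Let $V$ be the space of rational quintic forms in $t$ that depend only on the $a_i$ and vanish to order at least $r$ at every $t\in\{0,1\}^6$ of rank $r$. At such a point, a Taylor coefficient of $P_u$ of order $j$ is a value of $G$ on $6+j$ points, again of rank $r$. It is obtained by repeating $(x_i,t_i)$ once for each differentiation in $t_i$. By Lemma \ref{lem:depth}, it has depth at most four if $j<r$. Therefore
\[
P_u\in V\otimes(\cL_{10}/\cD_4\cL_{10}).
\]

There are $21$ dissections $D$ of the hexagon into one quadrilateral and two triangles. For a diagonal $d$ of $D$, let $a_d$ be the sum of the $a_i$ over the sides that $d$ separates from the quadrilateral. Put
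\[
\pi_D=a_d\,a_{d'}\,e_3(a_{f_1},a_{f_2},a_{f_3},a_{f_4}),
\]
where $d,d'$ are the diagonals, $f_1,\ldots,f_4$ are the sides of the quadrilateral, and $e_3$ is the third elementary symmetric polynomial. Note that
\[
e_3(\alpha,\beta,\gamma,-\alpha-\beta-\gamma)=-(\alpha+\beta)(\beta+\gamma)(\alpha+\gamma).
\]
The form $\pi_D$ depends only on the dual tree of $D$ with its six labelled leaves, and not on the planar embedding of that tree.

\begin{lem}\label{lem:basis}
The $21$ forms $\pi_D$ are a basis of $V$.
\end{lem}

\begin{proof}
Fix $t\in\{0,1\}^6$. Cutting off a triangle along a diagonal $d$ lowers the rank by at most one, and does not change it unless $a_d=0$. The factor $e_3$ vanishes to order at least the rank of the remaining quadrilateral. Hence $\pi_D\in V$.

Let $P\in V$. In the coordinates $a$, with standard basis $\epsilon_i$, the points of rank one are the \emph{roots} $\epsilon_i-\epsilon_j$. We call a root \emph{short} if the sides $i,j$ are adjacent. Let $J_{ij}(l)$ be the derivative of $P$ at $\epsilon_i-\epsilon_j$ in the direction $\epsilon_l-\epsilon_j$. Since $P$ is an odd form vanishing at the root, $J_{ij}(l)=J_{ji}(l)$, and this is zero for $l\in\{i,j\}$. At this root,
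\[
\partial P/\partial t_v=J_{ij}(v)-J_{ij}(v+1).
\]

\emph{Step 1: the short roots.} The polynomial $P(t,1,0,1,0,1)$ has degree at most four, a triple zero at $t=0$ and a double zero at $t=1$. So it vanishes. Its coefficient of $t^4$ gives
\begin{equation}\label{eq:alt}
J_{61}(2)-J_{61}(3)+J_{61}(4)-J_{61}(5)=0.
\end{equation}
For the three dissections with both diagonals through the vertex $0$, the vector $(J_{61}(l))_{2\leq l\leq5}$ of $\pi_D$ equals $\pm(1,1,0,0)$, $\pm(0,1,1,0)$ and $\pm(0,0,1,1)$. For the other dissections it is zero. The same holds at each vertex. Subtracting a unique combination of these $18$ forms, we may assume that $P$ vanishes doubly at all short roots.

\emph{Step 2: relations between different roots.} The functional
\[
g\longmapsto g'(0)+g'(1)-2\bigl(g(1)-g(0)\bigr)
\]
kills polynomials of degree at most two. Apply it to $P(0,t_1,\ldots,t_4,1)$ in one variable $t_v$, and apply $g\mapsto g(1)-g(0)$ in the other three. The result is zero, because the degree is less than six. Among the points of $\{0,1\}^4$, only those giving the roots $\epsilon_j-\epsilon_6$ contribute. We obtain $E(v)=E(v+1)$ for $1\leq v\leq4$, where
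\[
E(l)=\sum_{j=1}^5(-1)^j\sgn(l-j)J_{j6}(l).
\]
Moreover, $\pm E(1)$ is the fourfold difference of $\partial P/\partial t_0$ over the same points. This is the coefficient of $t_0t_1t_2t_3t_4$ in $P$, which is zero because $P$ vanishes on $\{0,1\}^6$. Hence all $E(l)$ vanish.

By rotation, for any $i\neq l$, the alternating sum of $J_{ij}(l)$ over the four remaining sides $j$, in cyclic order, is zero. Together with Step 1, this shows that there are numbers $\mu_l,\eta_l$ such that
\begin{gather*}
J_{l+1,l+4}(l)=J_{l+2,l+4}(l)=J_{l+2,l+5}(l)=\mu_l,\\
J_{l+1,l+3}(l)=J_{l+3,l+5}(l)=\eta_l,\qquad J_{l+1,l+5}(l)=\mu_l-\eta_l.
\end{gather*}

\emph{Step 3: two plane sections.} A plane quintic contains every line on which it has six zeros, counted with multiplicity. In the coordinates $(x:y:w)$, both $P(0,w,x,w,0,y)$ and $P(x,y,0,w,0,w)$ have a triple point at $(0:1:1)$ and double points at
\[
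(0:0:1),\quad(1:1:1),\quad(1:0:0),\quad(0:1:0).
\]
The first form is also double at $(1:1:0)$ and vanishes at $(1:0:1)$. The second is double at $(1:0:1)$ and vanishes at $(1:1:0)$. Hence
\begin{align*}
P(0,w,x,w,0,y)&=\lambda\,wx(y-w)(x-y)(x+y-w),\\
P(x,y,0,w,0,w)&=\lambda'xy(x-w)(y-w)(y-x-w).
\end{align*}
The first form has $\partial_x=\partial_y$ at $(1,0,1)$. This reads $\mu_2-\mu_3=\mu_5-\mu_6$. By rotation, $\mu_l-\mu_{l+3}$ is independent of $l$, and so it is zero. The second form has $\partial_y+\partial_w=0$ at $(1,1,0)$. This reads
\[
0=J_{62}(1)+J_{62}(3)-J_{62}(4)+J_{62}(5)=-\eta_1+\eta_3+\eta_5.
\]
By rotation, all $\eta_l$ vanish.

In each of the three remaining dissections, the quadrilateral contains two opposite sides $l,l+3$. The corresponding form has $\mu_l=\mu_{l+3}=\pm1$, and its other $\mu$'s are zero. Subtracting a unique combination of these three forms, we may assume that $P$ vanishes doubly at all roots.

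\emph{Step 4: conclusion.} On a projective plane $a_i=a_j=0$, each of the four other coordinate lines contains three roots. So $P$ restricts to the product of these four lines and a linear form. This linear form vanishes doubly at the point of rank two in the plane, so it is zero. Consequently, on $a_i=0$, the form $P$ is a multiple of $\prod_{j\neq i}a_j$. This product has a simple zero at any point of rank two with $a_i=0$, so the multiple is zero. Thus $P$ is divisible by $a_1\cdots a_6$, and $P=0$.
\end{proof}

Next we expand \eqref{eq:insert} in these bases. Each tree that occurs is obtained by attaching the leaf $6$ to a planar tree with leaves $1,\ldots,5$ in cyclic order. Either the smaller tree has a four-valent vertex and the leaf is attached to one of its six edges, or it is trivalent and the leaf is attached to one of its three vertices. This gives $30+15$ trees. We say that such a tree is of \emph{type I} if the smaller tree has a four-valent vertex and the leaf is attached to one of the three edges at its trivalent vertex.

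\begin{lem}\label{lem:indep}
In any linear relation among the $45$ forms attached to these trees, the coefficients of the forms of type I are zero.
\end{lem}

\begin{proof}
The variables $a_1,\ldots,a_5$ are independent. In this proof we read indices modulo $5$, and use the coordinates $p_i=a_i+a_{i+1}$. Put $s=\frac12\sum p_i$. Up to sign and rotation of the indices, the forms are as follows:
\begin{align*}
\text{I}:\quad&p_1p_2(p_3+p_5-p_4)(s-p_4)\,\ell,\qquad\ell\in\{p_1+p_3,\ p_2+p_5,\ p_4\};\\
\text{II}:\quad&p_4(p_3+p_5)(p_3+p_5-p_4)(s-p_1)(s-p_2);\\
\text{III}:\quad&p_2p_4(p_2+p_4)(s-p_1)(s-p_3-p_5+p_4),\\
&p_2p_4(p_2+p_4)(s-p_5)(s-p_1-p_3+p_2),\\
&p_2p_4(p_2+p_4)(s-p_2)(s-p_4);\\
\text{IV}:\quad&p_2p_4(p_3+p_5)(p_1+p_4)(s-p_2),\\
&p_2p_4(p_1+p_3)(p_2+p_5)(s-p_4).
\end{align*}
In type II, the leaf $6$ is attached to the middle leaf at the four-valent vertex. In the first two forms of type III, it is attached to an outer leaf at that vertex. In the third form of type III, it is attached to the middle vertex of a trivalent tree, and in type IV to an end vertex.

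We restrict the relation to four coordinate subspaces. In each case, the $p_i$ that are not mentioned are zero.

First let $(p_2,p_4)=(b,d)$. Only the three displayed forms of type III survive. They become $bd(b+d)/4$ times
\[
(b+d)(b+3d),\qquad(b+d)(3b+d),\qquad-(b-d)^2,
\]
which are independent. By rotation, all coefficients of type III vanish.

Next let $(p_1,p_2)=(a,b)$. Only two forms of type II survive, namely $ab(b-a)s^2$ and $ab(a-b)s^2$. By rotation, the five coefficients of type II are equal.

Now let $(p_1,p_2,p_3)=(a,b,c)$. The surviving forms of type I are $abcs(a+c)$ and $ab^2cs$. The forms of type II add up to
\[
b(a+c)(a+c-b)s^2+ab(b-a)s(s-c)+cb(b-c)s(s-a).
\]
All of these are divisible by $s$ and symmetric in $a,c$. Two forms of type IV survive, and contribute $abc\bigl(\delta c(s-a)+\delta'a(s-c)\bigr)$. Divisibility by $s$ gives $\delta'=-\delta$. The contribution is then $\delta abcs(c-a)$, so symmetry gives $\delta=0$. By rotation, all coefficients of type IV vanish.

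Finally let $(p_1,p_2,p_4)=(a,b,d)$. The two surviving forms of type II are $\pm ab(b-a)s(s-d)$, and they cancel. The three displayed forms of type I become $-abd(s-d)$ times $a$, $b$ and $d$, and the other forms of type I vanish. The lemma follows by rotation.
\end{proof}

Put $h(b_1,b_2,b_3,b_4)=\xi(1,b_1,b_2,b_3,b_4)\bmod\cD_4$.

\begin{prop}\label{prop:three}
For independent variables, we have
\begin{gather}
\xi(b_1,1,b_2,b_3,b_4)+\xi(b_1,b_2,b_3,1,b_4)\equiv0,\label{eq:R1}\\
h(b_1,b_2,b_3,1-b_4)=-h(b_1,b_2,b_3,b_4),\label{eq:R2}\\
h\Bigl(\frac pr,\frac1p,b_3,b_4\Bigr)=h\Bigl(\frac{1-r}{1-p},\frac1{1-r},b_3,b_4\Bigr).\label{eq:R3}
\end{gather}
\end{prop}

\begin{proof}
Take $x_0=0$ and $b_i=x_{i+1}/x_i$. The coefficient of $t_0^4t_i$ in $P_u$ is the value of $\xi$ on $b_1,\ldots,b_4$ with $1$ inserted in the $i$-th place. It also equals $J_{61}(i)-J_{61}(i+1)$. So \eqref{eq:R1} is \eqref{eq:alt}.

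Let $c(123456)$ be the coefficient in $P(123456)$ of the dissection with diagonals $(0,3)$ and $(0,4)$, and use the same notation for the other orders. By Step 1 in the proof of Lemma \ref{lem:basis}, this is the only basis element containing $t_0^4t_1$. Hence
\[
c(123456)=\pm h(b_1,b_2,b_3,b_4),
\]
with a fixed sign.

Each tree of type I occurs exactly twice in \eqref{eq:insert}, with the leaf $6$ on either side of the edge. By Lemma \ref{lem:indep}, its two coefficients add up to zero. Take the smaller tree with the leaves $1,2,3$ at the four-valent vertex. Attach $6$ first to the leaf $5$, and then to the inner edge. Using \eqref{eq:rev} in the second case, we get
\[
c(123456)+c(123465)=0,\qquad c(123645)+c(321654)=0.
\]
Exchanging $u_5$ and $u_6$ replaces $b_4$ by $1-b_4$, so the first equation is \eqref{eq:R2}. The two equations together show that $c(123456)=c(321456)$. With $(x_1,x_2,x_3)=(r,p,1)$, this is \eqref{eq:R3}.
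\end{proof}

Let $\Gamma\cong\mathfrak S_3$ be the group generated by $\tau(b)=1-b$ and $\sigma(b)=b/(b-1)$. These two involutions are conjugate under $b\mapsto b^{-1}$. We say that a function is \emph{anharmonic} in a variable if $\Gamma$ acts on it, through that variable, by the sign character.

\begin{proof}[Proof of Theorem \ref{thm:nielsen}]
It suffices to treat independent variables. By \eqref{eq:R2} and \eqref{eq:inv}, $h$ is anharmonic in $b_4$. Abbreviate $b_i$ to $i$, and put
\[
S(1234)=h(1234)+h(2134),\qquad\rho(1234)=S(1234)+S(2314).
\]
By \eqref{eq:sh}, the relation \eqref{eq:R1} says that $h(1\sh234)+h(321\sh4)=0$. This is $\rho(1234)+\rho(2341)=0$. We also have $\rho(1234)=\rho(3214)$. So we may write $\rho(1234)=\rho_{13|24}$, where the symbol is symmetric within each pair and changes sign when the pairs are exchanged. Then
\[
2S(1234)=\rho(1234)+\rho(2134)-\rho(1324)=\rho_{31|24}+\rho_{32|14}+\rho_{34|12}.
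\]
Thus $S$ is symmetric in $b_1,b_2,b_4$. Hence it is anharmonic in $b_1$ and in $b_2$.

From now on we omit $b_3,b_4$ from the notation, and put $H(p,r)=h(p/r,1/p)$. By \eqref{eq:R3} and \eqref{eq:inv},
\[
H(p,r)=H(\tau r,\tau p)=H(\sigma r,\sigma p).
\]
Since $\tau\sigma\tau$ is the inversion, we get $H(p,r)=H(1/r,1/p)$. In other words, $h(x,y)=h(x,z)$ whenever $xyz=1$. Therefore
\[
2h(x,y)=S(x,y)+S(x,z)-S(y,z).
\]
The right-hand side is unchanged when $x,y,z$ are all inverted. So $H(p,r)=H(1/p,1/r)=H(r,p)$. It follows that $H$ is symmetric, and invariant under the diagonal action of $\Gamma$.

Given five generic points of $\mathbb{P}^1$ and two of them $i,j$, we can now define $n(i,j)$ as the value of $H$ at these two points, in any coordinate that sends the other three to $0,1,\infty$. For the points $0,\infty,1,p,r$, the coordinate $z\mapsto r/z$ shows that $n(p,1)=h(1/p,p/r)$. Hence
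\[
n(p,r)+n(p,1)=S(p/r,1/p)=-S(f(r),f(1)),\qquad f(z)=p/z.
\]
Permuting the roles of $0,\infty,p$ composes $f$ with an element of $\Gamma$, which does not change the last expression. So $n(l,i)+n(l,j)$ is independent of $l\notin\{i,j\}$. For fixed $l,l'$, any two of the three differences $n(l,i)-n(l',i)$ therefore add up to zero, and so all three vanish. In particular $n(p,r)=n(p,1)$. Thus $h=S/2$ is anharmonic in $b_1$.

Finally, regard $H$ as a function of $(u_1,u_2,u_3)=(r,p-r,1-p)$. It changes sign when $u_1$ and $u_2$ are exchanged, because this applies $\sigma$ to $b_1=p/r$. By \eqref{eq:R3}, it is unchanged when $u_1$ and $u_3$ are exchanged. The two transpositions are conjugate, so $H=0$.
\end{proof}

\section{A proof of the depth conjecture in weight ten and depth five}\label{sec:main}

In this section $k=5$. We keep the letter $k$, since its value enters only through Theorem \ref{thm:nielsen}. As in \cite{GR}, \cite{MR} and \cite{Ch}, we degenerate the functional equation. The relations \eqref{eq:ladder} and \eqref{eq:four} below play the roles of the two-term symmetries and the four-term relation that Charlton found in weight six.

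By Theorem \ref{thm:nielsen} and \eqref{eq:sh}, we have $\xi\equiv0$ whenever one argument equals $1$. When two vertices of a quadrilateral collide, its cross-ratio becomes $0$, $1$ or $\infty$. Hence Proposition \ref{prop:Q}(2) holds for arbitrary points of $\mathbb{P}^1$, provided that the sum \eqref{eq:q} is restricted to the dissections in which each quadrilateral has four distinct points. We use this convention from now on.

Our polygons consist of a row of points $z_i\in\{0,1,\infty\}$, followed by a row of independent variables $v_j$. No diagonal can join two $z$'s, since it would cut off a polygon with at most three distinct points. Deleting a point whose two neighbours are equal gives zero, since the resulting side lies in no allowed quadrilateral.

\begin{prop}\label{prop:two}
Modulo $\cD_{k-1}$, the function $\xi$ is anharmonic in each argument.
\end{prop}

\begin{proof}
First take $(z_0,\ldots,z_{k+1},v_k,\ldots,v_0)$, where the $z_i$ alternate between $0$ and $\infty$. A quadrilateral contains at most one side of the $z$-row. So only the deletions of $z_0$ and $z_{k+1}$ contribute, with one dissection each. Since $[\infty,0,v',v]=\sigma([0,\infty,v',v])$, we obtain the first of the relations
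\begin{equation}\label{eq:ladder}
\xi(\sigma b_1,\tau b_2,\sigma b_3,\ldots)\equiv(-1)^k\xi(b_1,\ldots,b_k)\equiv\xi(\tau b_1,\sigma b_2,\tau b_3,\ldots).
\end{equation}
The second follows from \eqref{eq:inv}.

Next take $(z_0,\ldots,z_{k+2},v_k,\ldots,v_1)$ with $z=(\infty,0,\infty,1,\infty,1,\ldots)$. A quadrilateral contains at most two sides of the $z$-row, and contains two only at three consecutive distinct points. So only the deletions of $z_0$, $z_2$ and $z_{k+2}$ contribute, with one, two and one dissections respectively. Put $x=v_1$, $y=v_2$ and
\[
a=1-x,\qquad c=\frac{y-x}{1-x},\qquad a'=\frac{y-x}{y}.
\]
Up to a common sign, the four terms are as follows.
\[
\begin{array}{c|c|c|l}
\text{deleted}&Q_1&Q_2&\text{term}\\\hline
z_0&(0,\infty,1,x)&(1,\infty,y,x)&\xi(\sigma a,c,R)\\
z_2&(\infty,0,1,x)&(1,\infty,y,x)&\xi(a,c,R)\\
z_2&(\infty,0,y,x)&(0,1,\infty,y)&-\xi(a',y,R)\\
z_{k+2}&(\infty,0,y,x)&(0,\infty,1,y)&-(-1)^k\xi(a',\sigma y,\tau b_3,\sigma b_4,\ldots)
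\end{array}
\]
Here $R=(b_3,\ldots,b_k)$ comes from the remaining quadrilaterals, and $a,c,b_3,\ldots,b_k$ are independent variables. We apply \eqref{eq:ladder} to the last term. Letting $\Gamma$ act on formal sums of symbols, we find
\begin{equation}\label{eq:four}
\xi\bigl((1+\sigma)[a],c,R\bigr)\equiv\xi\bigl((1+\tau)[a'],y,R\bigr).
\end{equation}

Regard this common value as a function $Z$ of $R$ and of $(u_1,u_2,u_3)=(x,y-x,1-y)$. The right-hand side shows that $Z$ is symmetric in $u_1,u_2$. Define two involutions on functions of $R$ by
\[
(Kf)(R)=(-1)^kf(\sigma b_3,\tau b_4,\ldots),\qquad(K'f)(R)=(-1)^kf(\tau b_3,\sigma b_4,\ldots).
\]
Exchanging $u_2$ and $u_3$ fixes $a$ and applies $\tau$ to $c$. By \eqref{eq:ladder}, it turns $Z$ into $KZ$. Now $K$ commutes with the permutations of the $u_i$, and the product of the two transpositions has order three. Hence $Z=K^3Z=KZ$, and $Z$ is symmetric in $u_1,u_2,u_3$.

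Thus the left-hand side of \eqref{eq:four} is invariant under $K$. By \eqref{eq:inv}, every expression of the form of the right-hand side is then invariant under $K'$. So both sides are invariant under both $K$ and $K'$.

For a variable $b$, let $\mathcal E_b$ be the span of the elements $(1+\sigma)[\gamma b]$ and $(1+\tau)[\gamma b]$ with $\gamma\in\Gamma$. The span of the orbit of $[b]$ is the direct sum of $\mathcal E_b$ and the line through $g_b=\sum_\gamma\sgn(\gamma)[\gamma b]$. Write $\beta(\cdot,\cdot)=\xi(\cdot,\cdot,R)\bmod\cD_{k-1}$. The invariance just proved and \eqref{eq:ladder} give, for $E\in\mathcal E_a$,
\[
\beta(E,\tau c)=\beta(\sigma E,c),\qquad\beta(E,\sigma c)=\beta(\tau E,c).
\]
Exchanging $u_1$ and $u_3$ replaces $(a,c)$ by $(y,a')$. So the symmetry of $Z$ and \eqref{eq:four} give
\[
\beta\bigl((1+\sigma)[a],c\bigr)=\beta\bigl((1+\tau)[c],a\bigr).
\]
It follows from these three identities that
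\begin{equation}\label{eq:sym}
\beta(E,g_c)=0,\qquad\beta(E,E')=\beta(E',E)\qquad(E\in\mathcal E_a,\ E'\in\mathcal E_c).
\end{equation}

Take independent variables $b_1,\ldots,b_k$ and a nonempty set $I$ of indices. Choose $\omega_i\in\mathcal E_{b_i}$ for $i\in I$, and put $\omega_i=g_{b_i}$ for $i\notin I$. By \eqref{eq:sh}, the sum
\[
\Lambda=\sum_{\pi\in\mathfrak S_k}\xi(\omega_{\pi(1)},\ldots,\omega_{\pi(k)})\,X_{\pi(1)}\cdots X_{\pi(k)}
\]
is a Lie polynomial modulo $\cD_{k-1}$. Hence, for each $i$,
\[
\Lambda\equiv\sum_{\pi(1)=i}\xi(\omega_{\pi(1)},\ldots,\omega_{\pi(k)})\,[\cdots[X_{\pi(1)},X_{\pi(2)}],\ldots,X_{\pi(k)}].
\]
Sum this over $i\in I$. By \eqref{eq:sym}, the terms with $\pi(2)\notin I$ vanish and the others cancel in pairs. Thus $\Lambda\equiv0$. So $\xi\equiv0$ whenever one argument lies in $\mathcal E_{b_i}$, which is the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
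By Proposition \ref{prop:two}, we may take the arguments of $\xi$ modulo the relations $[\gamma b]=\sgn(\gamma)[b]$. The class $\langle x_0,x_1,x_2,x_3\rangle$ of a cross-ratio is then alternating, and so is
\[
T(x_0,\ldots,x_4)=\sum_{i=0}^4(-1)^i\langle x_0,\ldots,\widehat{x_i},\ldots,x_4\rangle.
\]
In \eqref{eq:q}, the signs $\varepsilon(Q)$ now cancel the exponents $\varepsilon(Q)$.

Take $(z_0,\ldots,z_k,v_{k+1},\ldots,v_0)$ with $z=(0,\infty,0,\ldots)$. Put $\lambda_i=\langle0,\infty,v_i,v_{i-1}\rangle$ and $L(v_0,\ldots,v_k)=\xi(\lambda_1,\ldots,\lambda_k)$. Deleting $v_j$ leaves a single dissection. After deleting $z_0$ or $z_k$, every dissection has exactly one quadrilateral that contains no side of the $z$-row. The dissections in which this quadrilateral consists of four $v$'s cancel between the two deletions. In the others, its vertices are one $z$ and three consecutive $v$'s. After removing the factor $(-1)^{k(k-1)/2}$, the relation becomes
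\[
\sum_{j=0}^{k+1}(-1)^jL(v_0,\ldots,\widehat{v_j},\ldots,v_{k+1})+\sum_{i=1}^k(-1)^{i-1}\xi(\lambda_1,\ldots,\lambda_{i-1},\nu_i,\lambda_{i+2},\ldots,\lambda_{k+1})\equiv0,
\]
where $\nu_i=\langle\infty,v_{i+1},v_i,v_{i-1}\rangle-\langle0,v_{i+1},v_i,v_{i-1}\rangle$. We have
\[
T_i:=T(0,\infty,v_{i+1},v_i,v_{i-1})=\nu_i+\lambda_i-\langle0,\infty,v_{i+1},v_{i-1}\rangle+\lambda_{i+1}.
\]
By telescoping, the relation is therefore equivalent to
\begin{equation}\label{eq:bar}
\sum_{i=1}^k(-1)^{i-1}\xi(\lambda_1,\ldots,\lambda_{i-1},T_i,\lambda_{i+2},\ldots,\lambda_{k+1})\equiv0.
\end{equation}

Normalize $(v_0,v_1,v_2)=(x,1,y)$. The arguments $\lambda_3,\ldots,\lambda_{k+1}$ can be taken as further independent variables, and we keep them fixed. Put
\[
\Phi(x,y)=\xi\bigl(T(0,\infty,y,1,x),\lambda_3,\ldots,\lambda_{k+1}\bigr)\bmod\cD_{k-1}.
\]
This is the first term of \eqref{eq:bar}. The other terms depend on $x$ only through $\lambda_1$, which changes sign when $x$ is inverted. Hence $\Phi(1/x,y)=-\Phi(x,y)$. Since $\Phi(y,x)=-\Phi(x,y)$, the same holds for $y$, and so
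\[
\Phi(1/x,1/y)=\Phi(x,y).
\]
On the other hand, the map $z\mapsto1/z$ fixes $1$ and exchanges $0$ and $\infty$. As $T$ is alternating, $\Phi(1/x,1/y)=-\Phi(x,y)$. Therefore $\Phi=0$.

By \eqref{eq:sh}, the five-term relation then holds in every argument of $\xi$. Specializing the variables gives \eqref{eq:conj} for $k=5$. The remaining assertions follow from the equivalence in \cite[Section 4.1]{MR} and from the equality $\cL_{10}=\cD_5\cL_{10}$ of \cite{Ru}.
\end{proof}

\end{document}
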